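\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage=true,colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\hF}{\widehat{\mathbb F}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\hN}{\widehat{\mathcal N}}
\newcommand{\hO}{\widehat{\Omega}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
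\numberwithin{equation}{section}

\begin{document}

\title{On Lax operators: one equation implies infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lax operator, as defined by De Sole, Kac and Valeri, has infinitely many
consistent non-zero Lax equations. We show that for differential operators one
equation is enough. Let $L$ be a monic differential operator of order $N$ whose
coefficients are differential rational functions. If the relations among the
coefficients are preserved by a single Lax flow of order $k\geq\max(2,N-1)$
coprime to $N$, then they are preserved by every flow of order coprime to $2N$.
Away from the multiples of a divisor of $N$, the flows preserving the relations
are all the flows, all the odd flows, or finitely many.
It follows that Sokolov's operator for the Krichever--Novikov equation is a Lax
operator. We also find the constraints on its tau-functions.
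\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Since the work of Lax \cite{Lax68} on the KdV equation, a representation of an
evolution equation in the form $L_t=[B,L]$ has been regarded as a source of its
higher symmetries. The model case is that of Gelfand and Dickey \cite{GD76}. Let
\begin{equation}\label{eq:L}
L=\partial^N+\sum_{i=0}^{N-2}v_i\partial^i\,,\qquad N\geq2\,.
\end{equation}
When the $v_i$ are independent differential variables, the \emph{Lax equations}
\begin{equation}\label{eq:lax}
\frac{\partial L}{\partial t_k}=[B_k,L]\,,\qquad
B_k=(L^{\frac kN})_+\,,\quad k\in\mb Z_{\geq1}\,,
\end{equation}
define commuting flows. In many examples, however, the $v_i$ satisfy differential
relations. A Lax pair then tells us that one flow preserves these relations, and
gives no evident information on the other flows.

De Sole, Kac and Valeri \cite{DSKV22} made this precise. Let the coefficients of
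$L$ lie in the field $\mc V$ of differential rational functions in variables
$u_1,\dots,u_\ell$. Equation \eqref{eq:lax} is \emph{consistent} if
$[B_k,L]=X(L)$ for some evolutionary vector field $X$ on $\mc V$. Let $\mc Z_L$ be
the set of such $k$, and let $\tilde{\mc Z}_L$ be its subset on which
$[B_k,L]\neq0$. They call $L$, which may also be pseudodifferential, a \emph{Lax
operator} if $\tilde{\mc Z}_L$ is infinite. Under this hypothesis they establish
the Zakharov--Shabat equations, the Sato equations and the bilinear identity, and
they construct tau-functions in the cases of KP, BKP and CKP type.

The hypothesis consists of infinitely many conditions. In the examples of
\cite{DSKV22} it is checked using the generic form of $L$, its adjointness
properties, or the theory of Drinfeld--Sokolov hierarchies \cite{DS85} and
$\mc W$-algebras. These methods do not cover the operator of order $4$ found by
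Sokolov \cite{Sok84}, whose third Lax equation is the Krichever--Novikov (KN)
equation \cite{KN80}. Two problems on this operator are left open in \cite{DSKV22}:
to decide whether all its odd Lax equations are consistent, and to find the
constraints on its tau-functions.

Here we show that, for differential operators, the infinitely many conditions
follow from one of them. Let $\K\subset\mc V$ be the differential subfield
generated by the coefficients of $L$. We call an equation $L_t=[B,L]$
\emph{admissible} if it defines a derivation of $\K$ commuting with $\partial$, that
is, if it preserves the differential relations among the $v_i$. Let $\mc A_L$ be
the set of $k$ for which \eqref{eq:lax} is admissible. Always
$\mc Z_L\subset\mc A_L$, and the two sets are equal if $\K=\mc V$, i.e.\ if the
variables $u_\alpha$ can be recovered from $L$. An admissible equation is of
\emph{finite type} if the elements $\partial_{t}^nv_i$, $n\geq0$, generate a field of
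finite transcendence degree. Such an equation, for instance the zero one, amounts
to a system of ordinary differential equations in $t$.

\begin{theorem}\label{thm:main}
Let $L\in\mc V[\partial]$ be as in \eqref{eq:L}, with at least one non-constant
coefficient. There is a divisor $r\geq2$ of $N$, depending only on $L$, with the
following properties.
\begin{enumerate}[(a)]
\item For $k\in\mc A_L$, equation \eqref{eq:lax} is of finite type if and only if
$r\mid k$.
\item If $\mc A_L$ contains one even $k$ with $r\nmid k$, then it contains every $j\geq1$
with $r\nmid j$.
\item If $\mc A_L$ contains one odd $k\geq\max(3,N-1)$ with $r\nmid k$, then it
contains every odd $j\geq1$ with $r\nmid j$.
\item If $\mc A_L$ contains one odd $k\geq3$ with $r\nmid k$, then for every odd $j\geq1$
with $r\nmid j$ there are constants $c_i$ such that the equation
$L_t=[B_j+\sum_{i<j}c_iB_i,L]$ is admissible.
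\end{enumerate}
\end{theorem}

Admissible flows commute. So every admissible equation \eqref{eq:lax} with $k\geq2$
is either of finite type or a member of an infinite hierarchy. The condition
$r\nmid k$ is automatic when $k$ is coprime to $N$, and therefore the theorem can
be applied without computing $r$.

\begin{corollary}\label{cor:main}
Let $L$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item The set $\mc A_L\setminus r\mb Z$ is equal to $\mb Z_{\geq1}\setminus r\mb Z$, or
to $(2\mb Z_{\geq0}+1)\setminus r\mb Z$, or it consists of odd integers not
exceeding $\max(1,N-2)$.
\item Suppose that $\K=\mc V$ and that \eqref{eq:lax} is consistent for one
$k\geq\max(2,N-1)$ coprime to $N$. Then $L$ is a Lax operator, and
$\tilde{\mc Z}_L$ contains all positive integers coprime to $2N$.
\end{enumerate}
\end{corollary}

The bound $N-1$ is sharp for odd $N\geq5$, and the condition $\K=\mc V$ cannot be
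omitted (Examples \ref{ex:sharp} and \ref{ex:lift}). For $N=4$ and $k=3$ the
corollary shows that Sokolov's operator is a Lax operator (Corollary
\ref{cor:sok}). Its tau-functions are described by three linear constraints
(Theorem \ref{thm:tau}). This solves the two problems above.

Whether one higher symmetry implies infinitely many is a question going back to
Fokas \cite{Fok80}. The answer is positive for scalar polynomial equations that are
homogeneous with the variable of positive weight \cite{SW98}, and it is negative for systems in general
\cite{BSW98}. These results, like the study of two-component systems in
\cite{vdK09}, rest on the symbolic method. Theorem \ref{thm:main} assumes a scalar
Lax pair, but it allows any number of components, any order, and non-polynomial
equations. For difference operators, Carpentier \cite{Car26} has studied which
supports are preserved by infinitely many Lax flows.

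The proof goes as follows. In Section \ref{sec:3} we diagonalize the linearized
flow, in the spirit of \cite{MSY87}, by means of squared eigenfunctions. One
admissible flow forces a combination of at most two such functions to solve the
linearized relations. In Section \ref{sec:4} we show that the solutions of this kind
are stable under the characteristic element of Marvan \cite{Mar93} and Sakovich
\cite{Sak95}. In Section \ref{sec:5} a commutator with this element produces the
generating series of all the Lax flows. For odd $k$ an involution of the spectral
parameter appears, and a Liouville type argument shows that it is $z\mapsto-z$ when
$k\geq N-1$. Section \ref{sec:6} treats Sokolov's operator. We do not consider
pseudodifferential $L$, and the constraints on the tau-function of an arbitrary Lax
operator remain unknown.

The base field $\mb F$ is algebraically closed and has characteristic zero.

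\section{Algebraic setup}\label{sec:2}

\subsection{Admissible flows}

Let $\mc W$ be the algebra of differential polynomials in independent variables
$v_0,\dots,v_{N-2}$. Let $\mc I$ be the kernel of the homomorphism $\mc W\to\mc V$
defined by $L$, so that $\K$ is the field of fractions of $\mc W/\mc I$. We assume
that $\K\neq\mb F$. The only property of $\mc V$ used in the proof of Theorem
\ref{thm:main} is that $a,a',a'',\dots$ are algebraically independent for every
$a\notin\mb F$. It implies that $\K$ has infinite transcendence degree, and that
\begin{equation}\label{eq:H}
a\in\K\,,\quad a'\in\mb F+\mb Fa\quad\Longrightarrow\quad a\in\mb F\,.
\end{equation}

Put $\hF=\mb F((z^{-1}))$, $\hK=\K((z^{-1}))$, and let $\mc D$ be the skew field
$\K((\partial^{-1}))$. The \emph{degree} of a series is its highest power of $z$, and
$O(z^n)$ stands for a series of degree at most $n$. Derivations of $\K$ act on $\hK$
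coefficientwise. For $\sigma\in\hF$ of degree $1$ we write $a^\sigma=a(\sigma(z))$.

For $f\in\hF$ let $B_f=f(L^{\frac1N})_+$, and let $X_f$ be the evolutionary vector
field on $\mc W$ given by $X_f(L)=[B_f,L]$. We write $X_j$ for $X_{z^j}$; in
particular $X_1=\partial$. Let
$$
\mc P=\{f\in\hF\mid X_f(\mc I)\subset\mc I\}\,.
$$
This is a subspace of $\hF$ containing $z$ and $\mb F[[z^{-1}]]$. We have
$k\in\mc A_L$ if and only if $z^k\in\mc P$. The $X_f$, $f\in\mc P$, induce commuting
derivations of $\K$.

\subsection{Wave functions}

Let $w(z)$ and $w^\star(z)$ be the wave function and the adjoint wave function of the
generic operator \eqref{eq:L}. We use the following standard facts, see
\cite{Dic03,DSKV22}:
\begin{gather}
Lw=z^Nw\,,\quad L^*w^\star=z^Nw^\star\,,\quad
X_fw=B_fw\,,\quad X_fw^\star=-B_f^*w^\star\,,\label{eq:wave}\\
w(z)\partial^{-1}\circ w^\star(z)=\sum_{j\in\mb Z}z^{-j-1}(L^{\frac jN})_-\,.
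\label{eq:resolvent}
\end{gather}
The series $\theta_f=(B_fw)/w=f(z)+O(z^{-1})$ and $ww^\star=1+O(z^{-1})$ have
coefficients in $\mc W$. The series $w'/w$ and $ww^\star$ are homogeneous for the
grading in which $z$ and $\partial$ have grade $1$ and $v_i$ has grade $N-i$.

These identities can be specialized to $\K$. Let $\mu_N$ be the group of $N$-th roots of
unity, and let $\mc R$ be the ring of Laurent polynomials over $\hK$ in symbols
$w(\zeta z)$, $\zeta\in\mu_N$. For $f\in\mc P$ we extend $X_f$ to $\mc R$ by
$X_fw(\zeta z)=\theta_f(\zeta z)w(\zeta z)$, and we set $w^\star=(ww^\star)/w$. Then
\eqref{eq:wave} and \eqref{eq:resolvent} hold over $\mc R$. The substitutions
$z\mapsto\eta z$, $\eta\in\mu_N$, are automorphisms of $\mc R$ commuting with all $X_f$.

\subsection{The matrix form of the linear problem}\label{sec:2.3}

Let $\Psi=(w,w',\dots,w^{(N-1)})^T$. Dividing $\partial^iB_f$ by $L-\lambda$ we get
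matrices $A_f(\lambda)\in\Mat_N\K[\lambda]$ such that $X_f\Psi=A_f(z^N)\Psi$ for
$f\in\mc P$. For $f=z$ this is the companion matrix $A(\lambda)$, with last row
$(\lambda-v_0,-v_1,\dots,-v_{N-2},0)$.

There is a unique row $\Psi^\star$ with last entry $w^\star$ such that
$\partial\Psi^\star=-\Psi^\star A(z^N)$. Its entries are obtained from
$w^\star,\dots,w^{\star(N-1)}$ by an invertible triangular matrix over $\K$. We have
\begin{equation}\label{eq:dual}
\Psi^\star(\eta z)\Psi(\zeta z)=\delta_{\zeta\eta}\,N(\eta z)^{N-1}\,,
\qquad\zeta,\eta\in\mu_N\,.
\end{equation}
Indeed, the left side is killed by $\partial$. For $\zeta\neq\eta$, the derivation
$\partial$ is injective on $\hK\,w(\zeta z)/w(\eta z)$. For $\zeta=\eta$, the left side
is a constant series over $\mc W$, and it can be computed at $v_i=0$. It follows from
\eqref{eq:dual} that $X_f\Psi^\star=-\Psi^\star A_f(z^N)$, and that
$$
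E_{\zeta,\eta}=\frac{w(\eta z)}{w(\zeta z)}\,
\frac{\Psi(\zeta z)\Psi^\star(\eta z)}{N(\eta z)^{N-1}}\,,\qquad\zeta,\eta\in\mu_N\,,
$$
is a system of matrix units of $\Mat_N\hK$. Put $\nabla_f=X_f-\ad A_f(\lambda)$ and
$\nabla=\partial-\ad A(\lambda)$. For $\lambda=z^N$ we obtain
\begin{equation}\label{eq:eigen}
\nabla_fE_{\zeta,\eta}=-\big(\theta_f(\zeta z)-\theta_f(\eta z)\big)E_{\zeta,\eta}\,.
\end{equation}

We say that a line $\hK E$ has \emph{weight} $c\in\mb F$ if $\nabla E=-(cz+O(1))E$.
Isomorphic lines have the same weight, because $g'/g=O(1)$ for $g\in\hK^\times$.
Hence a $\nabla$-stable subspace of a direct sum of such lines contains the
weight components of each of its elements. The weight of $E_{\zeta,\eta}$ is
$\zeta-\eta$. The space of weight $0$ is spanned by the $E_{\eta,\eta}$. The space of
weight $\zeta-\eta\neq0$ is spanned by $E_{\zeta,\eta}$ and, if $N$ is even, by
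$E_{-\eta,-\zeta}$, since a non-zero sum of two complex numbers of modulus $1$
determines the summands.

\section{Linearized Lax equations}\label{sec:3}

\subsection{Squared eigenfunctions}

Let $\Omega=\K\otimes_{\mc W}\Omega^1_{\mc W/\mb F}$ be the space of K\"ahler
differentials. For $f\in\mc P$ we let $X_f(a\,dp)=X_f(a)\,dp+a\,dX_f(p)$, where
$a\in\K$, $p\in\mc W$. In particular, $\Omega$ is a free $\K[\partial]$-module with basis
$dv_0,\dots,dv_{N-2}$. Let $\mc N\subset\Omega$ be the $\K$-span of the linearized
relations $dp$, $p\in\mc I$. It is stable under all $X_f$, $f\in\mc P$, and
$\Omega/\mc N=\Omega^1_{\K/\mb F}$. We denote this quotient by $\Omega_\K$. Since
$\K[\partial]$ is a left and right Euclidean domain,
\begin{equation}\label{eq:free}
\Omega_\K=\mc T\oplus\bigoplus_\alpha\K[\partial]b_\alpha\,,
\end{equation}
where the torsion $\mc T$ has finite dimension over $\K$ and the $b_\alpha$ are
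finitely many free generators. There is at least one $b_\alpha$, because
$\dim_\K\Omega_\K$ is infinite.

Part (a) of the next lemma is the well-known squared eigenfunction symmetry, cf.\
\cite{Oev93}.

\begin{lemma}\label{lem:y}
Let $\zeta,\eta\in\mu_N$ and $W=w(\zeta z)\partial^{-1}\circ w^\star(\eta z)$. Then
$[W,L]$ is a differential operator of order at most $N-2$. Let
$y_{\zeta,\eta}:\Omega\to\mc R$ be the $\K[\partial]$-linear map that sends $dv_i$ to
the coefficient of $\partial^i$ in $[W,L]$.
\begin{enumerate}[(a)]
\item The map $y_{\zeta,\eta}$ commutes with $X_f$ for every $f\in\mc P$.
\item For each $\omega\in\Omega$ there is a unique
$\Phi_\omega(\lambda)\in\Mat_N\K[\lambda]$ such that
$$
y_{\zeta,\eta}(\omega)=\Psi^\star(\eta z)\Phi_\omega(z^N)\Psi(\zeta z)
\quad\text{for all }\zeta,\eta\,.
$$
Moreover, $\nabla_f\Phi_\omega=\Phi_{X_f\omega}$ for $f\in\mc P$.
\item For $p\in\mc W$ we have $y_{1,1}(dp)=-\sum_{j\geq1}X_j(p)z^{-j-1}$ in $\hK$.
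\end{enumerate}
\end{lemma}
\begin{proof}
For a differential operator $B$ we have
$[B,a\partial^{-1}\circ b]_-=B(a)\partial^{-1}\circ b-a\partial^{-1}\circ B^*(b)$.
So \eqref{eq:wave} gives $[W,L]_-=0$ and $X_f(W)=[B_f,W]_-$. The bound on the order
is clear.

The derivation $Y=y_{\zeta,\eta}\circ d:\mc W\to\mc R$ commutes with $\partial$ and
satisfies $Y(L)=[W,L]$. By uniqueness of $N$-th roots,
$Y(L^{\frac jN})=[W,L^{\frac jN}]$, whence $Y(B_f)=[W,B_f]_+$. Therefore
$$
(X_fY-YX_f)(L)=[[B_f,W]_-,L]+[W,[B_f,L]]-[[W,B_f]_+,L]-[B_f,[W,L]]\,,
$$
which vanishes by the Jacobi identity. This proves (a).

The coefficients of $[W,L]_+$ are $\K$-bilinear in the derivatives of $w(\zeta z)$
and $w^\star(\eta z)$ of order less than $N$. This defines $\Phi_{dv_i}$. For any
$\Phi\in\Mat_N\K[\lambda]$ we have
$X_f(\Psi^\star\Phi\Psi)=\Psi^\star(\nabla_f\Phi)\Psi$. The case $f=z$ gives the
existence of all $\Phi_\omega$. Uniqueness follows from \eqref{eq:dual}, and then the
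last claim of (b) follows from (a). Finally, \eqref{eq:resolvent} gives (c) for
$p=v_i$, since $[(L^{\frac jN})_-,L]=-X_j(L)$. Both sides of (c) are derivations
commuting with $\partial$, so (c) holds for all $p$.
\end{proof}

For $\zeta\neq1$ let $e_\zeta=w(\zeta z)/w(z)$ and $U_\zeta=\hK e_\zeta$. Since
$\partial e_\zeta=((\zeta-1)z+O(z^{-1}))e_\zeta$, the operator $\partial$ is bijective
on $U_\zeta$ and raises the degree by exactly $1$. Thus $\mc D$ acts on $U_\zeta$, and
$U_\zeta=\mc De_\zeta$ has dimension $1$ over $\mc D$. Put
$\hO=\mc D\otimes_{\K[\partial]}\Omega$ and $\hN=\mc D\mc N\subset\hO$.

In this section a \emph{module} is a left vector space over $\mc D$ with operators
$X_f$, $f\in\mc P$, such that $X_f(Pu)=X_f(P)u+PX_f(u)$ for $P\in\mc D$. So $\hO$
and $\hN$ are modules, and the $U_\zeta$ are simple modules.

\begin{lemma}\label{lem:iso}
The maps $y_{\zeta,1}$ induce an isomorphism of modules
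$\hO\simeq\bigoplus_{\zeta\neq1}U_\zeta$.
\end{lemma}
\begin{proof}
Write $y_{\zeta,1}(dv_i)=G_{i\zeta}e_\zeta$ with $G_{i\zeta}\in\mc D$. For
$L=\partial^N$ and $\xi=(\zeta-1)z$ we have
$[W,L]=e_\zeta\,(\partial^N-(\partial+\xi)^N)/(\partial-z)$. By homogeneity this
gives the terms of highest degree for every $L$. Hence
$G_{i\zeta}=c_{i\zeta}\partial^{N-1-i}+\text{lower order terms}$, where
\begin{equation}\label{eq:Pi}
\sum_{i=0}^{N-2}c_{i\zeta}q^i=\Pi_\zeta(q):=\frac{q^N-(q+1)^N}{q-q_\zeta}\,,
\qquad q_\zeta=\frac1{\zeta-1}\,.
\end{equation}
The $q_\zeta$ are the $N-1$ distinct roots of the numerator. So $\Pi_\zeta(q_\eta)\neq0$
exactly when $\eta=\zeta$. It follows that $(c_{i\zeta})$ is invertible over $\mb F$, and
that $(G_{i\zeta})$ is invertible over $\mc D$.
\end{proof}

From now on we identify $\hO$ with $\bigoplus_{\zeta\neq1} U_\zeta$.

\subsection{Equations of finite type}

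By \eqref{eq:free}, the quotient $\hO/\hN=\mc D\otimes_{\K[\partial]}\Omega_\K$ is non-zero.

\begin{definition}
Let $\Sigma$ be the non-empty set of $\zeta\in\mu_N\setminus\{1\}$ such that
$U_\zeta\not\subset\hN$. Let $r$ be the order of the subgroup of $\mu_N$ generated
by $\Sigma$.
\end{definition}

Thus $r\geq2$ divides $N$, and $r\nmid k$ means that $\zeta^k\neq1$ for some
$\zeta\in\Sigma$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The transcendence degree of the field generated by the $X_k^n(v_i)$ is the dimension
of the $\K$-span of the $X_k^n(dv_i)$ in $\Omega_\K$. By \eqref{eq:free}, it is finite
if and only if the coordinates of these elements in the $\mc D$-basis $\{b_\alpha\}$ of
$\hO/\hN$ have bounded order. This condition does not depend on the $\mc D$-basis.

The module $\hO/\hN$ is a direct sum of some of the $U_\zeta$, $\zeta\in\Sigma$, and any
given one of them can be included among the summands. We have
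$X_ke_\zeta=((\zeta^k-1)z^k+O(z^{-1}))e_\zeta$. So on $U_\zeta$ the operator $X_k$
raises the degree by exactly $k$ if $\zeta^k\neq1$, and does not raise it if
$\zeta^k=1$. Since the $dv_i$ span $\hO/\hN$, the claim follows.
\end{proof}

\subsection{The linearized relations}

Let $\gamma_k(\zeta)=(\zeta^k-1)/(\zeta-1)^k$. We need the following theorem of Beukers.

\begin{lemma}[{\cite[Theorem 7]{vdK09}}]\label{lem:beukers}
Let $k\geq2$ and let $\zeta,\eta\neq1$ be roots of unity. If
$\gamma_k(\zeta)=\gamma_k(\eta)\neq0$, then $\eta=\zeta$ or $\eta=\zeta^{-1}$.
\end{lemma}

Until the end of Section \ref{sec:5.3} we fix $\zeta$ such that
\begin{equation}\label{eq:hyp}
\zeta\in\Sigma\,,\text{ and $\mc P$ contains a series of degree $k\geq2$ with
$\zeta^k\neq1$.}
\end{equation}
We write $e=e_\zeta$ and $\Delta f=f(\zeta z)-f(z)$.

\begin{lemma}\label{lem:end}
\begin{enumerate}[(a)]
\item If $U_\eta\simeq U_\zeta$, then $\eta=\zeta^{\pm1}$.
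\item Every endomorphism of the module $U_\zeta$ is multiplication by an element
of $\hF$.
\item The projection of $\hN$ to $U_\zeta+U_{\zeta^{-1}}$ is a proper submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=z^k+\dots\in\mc P$ be as in \eqref{eq:hyp}. Then $X_fe_\eta=\Theta_\eta e_\eta$,
where $\Theta_\eta=\gamma_k(\eta)\partial^k+\dots\in\mc D$. Suppose that a non-zero
homomorphism $U_\eta\to U_\zeta$ sends $e_\eta$ to $Pe$, where $P=a\partial^n+\dots$
and $a\neq0$. Then
$$
X_f(P)=\Theta_\eta P-P\Theta_\zeta\,.
$$
The left side has order at most $n$. The coefficient of $\partial^{n+k}$ gives
$\gamma_k(\eta)=\gamma_k(\zeta)$, and (a) follows from Lemma \ref{lem:beukers}.

If $\eta=\zeta$, the coefficient of $\partial^{n+k-1}$ gives $k\gamma_k(\zeta)a'=0$,
because $k\geq2$. So $a\in\mb F$. Subtracting the multiplication by
$a(\zeta-1)^nz^n$ lowers the order of $P$. Iterating this step proves (b).

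By (a), the module $U_\zeta+U_{\zeta^{-1}}$ has no simple constituent in common with
the sum of the other $U_\eta$. So the projection in (c) equals
$\hN\cap(U_\zeta+U_{\zeta^{-1}})$, which does not contain $U_\zeta$.
\end{proof}

\begin{proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}[(I)]
\item One of the maps $y_{\zeta,1}$, $y_{\zeta^{-1},1}$ vanishes on $\mc N$.
\item We have $\zeta^2\neq1$, and there are $g\in\hK^\times$ and
$\sigma=-z+O(z^{-1})\in\hF$, with $\sigma(\sigma(z))=z$, such that
\begin{align}
e^{-1}y_{\zeta,1}(\omega)&=g\cdot\big(e\,y_{1,\zeta}(\omega)\big)^\sigma
&&\text{for all }\omega\in\mc N\,,\label{eq:graph}\\
\Delta f+(\Delta f)^\sigma&=O(z^{-1})&&\text{for all }f\in\mc P\,.\label{eq:odd}
\end{align}
\end{enumerate}
In case (II), $\mc P$ contains no series of even degree $j>0$ with $\zeta^j\neq1$.
In particular it contains no series of degree $2$.
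\end{proposition}
\begin{proof}
Suppose that (I) fails. Then the proper submodule of Lemma \ref{lem:end}(c) projects
onto both $U_\zeta$ and $U_{\zeta^{-1}}$. So $\zeta\neq\zeta^{-1}$, and this submodule
is the graph of an isomorphism. The substitution $z\mapsto\zeta z$ identifies
$U_{\zeta^{-1}}$ with $\hK e^{-1}$ and $y_{\zeta^{-1},1}$ with $y_{1,\zeta}$. Thus there is an
isomorphism $\iota:\hK e^{-1}\to\hK e$ such that
$y_{\zeta,1}=\iota\circ y_{1,\zeta}$ on $\mc N$.

Being $\mc D$-linear, $\iota$ is $\K$-linear and shifts all degrees by the same amount.
By Lemma \ref{lem:end}(b), $\iota\circ z\circ\iota^{-1}$ is multiplication by some
$\sigma\in\hF$, which must have degree $1$. Writing $\iota(e^{-1})=ge$, we get
$\iota(ae^{-1})=a^\sigma ge$ for all $a\in\hK$. This is \eqref{eq:graph}.

Since $\iota$ commutes with $X_f$, and $X_fe=(\Delta\theta_f)e$, we have
\begin{equation}\label{eq:logder}
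\Delta\theta_f+(\Delta\theta_f)^\sigma=-X_f(g)/g\,,\qquad f\in\mc P\,.
\end{equation}
Let $g_0$ be the leading coefficient of $g$. For $f=z$ we get
$(\zeta-1)(z+\sigma)=-g_0'/g_0+O(z^{-1})$. So $g_0'/g_0\in\mb F$, and $g_0\in\mb F$ by
\eqref{eq:H}. Hence the right side of \eqref{eq:logder} is $O(z^{-1})$. This proves
\eqref{eq:odd} and $\sigma=-z+O(z^{-1})$.

Let $\xi=\Delta\theta_z=(\zeta-1)z+O(z^{-1})$. From \eqref{eq:logder} we get
$$
\xi(\sigma(\sigma(z)))-\xi(z)=\partial\log(\pm g/g^\sigma)\,,
$$
where the sign is chosen so that $\pm g/g^\sigma=1+O(z^{-1})$. All coefficients of the
right side lie in $\partial\K$. If $\sigma(\sigma(z))\neq z$, the leading coefficient
of the left side is a non-zero constant, contrary to \eqref{eq:H}. So $\sigma$ is an
involution. The last claim follows from the leading term of \eqref{eq:odd}.
\end{proof}

\section{The characteristic element}\label{sec:4}

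\subsection{Gauge covariance}

Let $\pi:\Omega_\K\to\K[\partial]$ be a $\K[\partial]$-linear map, and write
$\pi(da)=\sum_{n\geq0}\delta_n(a)\partial^n$. The model for $\pi(da)$ is the Fr\'echet
derivative of $a$. The $\delta_n$ are derivations of $\K$, and
$[\delta_n,\partial]=\delta_{n-1}$, where $\delta_{-1}=0$.

Let $\mb F_0$ be a subfield of $\hF$ containing $\mb F$, and let $\K_0\subset\hK$ be the
field generated by $\K$ and $\mb F_0$. The fields $\K$ and $\hF$ are linearly disjoint
over $\mb F$, so $\K_0$ is the field of fractions of $\K\otimes\mb F_0$. It is stable under
$\delta_n$ and $X_f$, $f\in\mc P$, and each of its elements is killed by almost all
$\delta_n$. Every $\mb F$-embedding $\mb F_0\to\mb F((s^{-1}))$ extends to an embedding
$\K_0\to\K((s^{-1}))$ which commutes with all these derivations.

A \emph{differential module} over $\K_0$ is a finite-dimensional vector space
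$\mc G$ with an operator which has the form $\partial-M$, $M$ a matrix, in a basis. Its
\emph{characteristic element} is
$$
C_{\mc G}=\sum_{n\geq0}(-\partial+\ad M)^n(\delta_nM)\,.
$$
This definition, and the covariance in part (a) below, are due to Marvan
\cite{Mar93} and Sakovich \cite{Sak95}.

\begin{lemma}\label{lem:char}
\begin{enumerate}[(a)]
\item The endomorphism $C_{\mc G}$ of $\mc G$ does not depend on the basis. It preserves
every differential submodule, and on every subquotient it induces the characteristic
element of that subquotient.
\item Suppose that, after an extension of scalars $\K_0\to\K((s^{-1}))$ as above, $\mc G$
has a basis killed by $\partial-M$. Then $C_{\mc G}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde M=hMh^{-1}+h'h^{-1}$, $D=\partial-\ad M$, $\tilde D=\partial-\ad\tilde M$ and
$h_n=h^{-1}\delta_nh$. Then $\tilde D(hRh^{-1})=h(DR)h^{-1}$ and
$\delta_n\tilde M=h(\delta_nM+Dh_n+h_{n-1})h^{-1}$. The terms containing $h_n$
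telescope, and we get
$$
h^{-1}\Big(\sum_{n=0}^m(-\tilde D)^n\delta_n\tilde M\Big)h
=\sum_{n=0}^m(-D)^n\delta_nM-(-D)^{m+1}h_m\,.
$$
If $h$ has entries in $\K_0$, then $h_m=0$ for large $m$. This proves the first claim of
(a). The other claims follow by choosing a basis in which $M$ is block triangular.

For (b), let $\tilde M$ be the matrix of $\mc G$ over $\K_0$, let $M=0$, and let $h$ have
entries in $\K((s^{-1}))$. For large $m$ the identity reads
$h^{-1}C_{\mc G}h=-(-\partial)^{m+1}h_m$. The degree of $h_m$ in $s$ tends to $-\infty$,
and $\partial$ does not raise this degree. So $C_{\mc G}=0$.
\end{proof}

\subsection{The characteristic element of the linear problem}

For $\lambda\in\mb F_0$ let $\mc E(\lambda)$ be the space $\Mat_N\K_0$ with the operators
$\nabla_f=X_f-\ad A_f(\lambda)$, $f\in\mc P$. With respect to $\nabla$ it is a differential
module. Its characteristic element is $\ad C(\lambda)$, where
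$$
C(\lambda)=\sum_{n\geq0}(-\nabla)^n(\delta_nA)\in\Mat_N\K[\lambda]\,.
$$
Write $C(z^N)=\sum_{\nu,\eta}C_{\nu,\eta}E_{\nu,\eta}$. Note that
$C_{\nu,\nu\eta}(z)=C_{1,\eta}(\nu z)$.

\begin{lemma}\label{lem:nonzero}
The map $\pi$ can be chosen so that $C_{1,\zeta}\neq0$ or $C_{\zeta,1}\neq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:end}(c), there is a non-zero $\mc D$-linear map $\hat\pi:\hO\to\mc D$
which vanishes on $\hN$ and on all $U_\eta$, $\eta\neq\zeta^{\pm1}$. We have
$\hat\pi(dv_i)=\sum_\eta G_{i\eta}\hat\pi(e_\eta)$. So, by \eqref{eq:Pi}, there is an
integer $n$ such that $\hat\pi(dv_i)=a_i\partial^{n-i}+\text{lower order terms}$, where
$a(q)=\sum_ia_iq^i$ is a non-zero $\K$-linear combination of $\Pi_\zeta$ and
$\Pi_{\zeta^{-1}}$. In particular $a(q_\zeta)\neq0$ or $a(q_{\zeta^{-1}})\neq0$.

In terms of \eqref{eq:free}, define $\pi(\mc T)=0$ and
$\pi(b_\alpha)=(\hat\pi(b_\alpha)\partial^m)_+$. The order of
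$\pi(dv_i)-\hat\pi(dv_i)\partial^m$ is bounded independently of $m$. So for large $m$
$$
D_i:=\pi(dv_i)=a_i\partial^{m+n-i}+\text{lower order terms}.
$$
Using the form of the companion matrix we get, for $\eta\neq1$,
\begin{align*}
\Psi^\star(z)C(z^N)\Psi(\eta z)&=-\sum_iD_i^*\big(w^\star(z)w^{(i)}(\eta z)\big)\\
&=-\big((1-\eta)z\big)^{m+n}\Big(a\big(\tfrac\eta{1-\eta}\big)+O(z^{-1})\Big)e_\eta\,.
\end{align*}
The left side is $C_{1,\eta}$ times a unit of $\mc R$, and $\eta/(1-\eta)=q_{\eta^{-1}}$.
Hence $C_{1,\zeta}\neq0$ or $C_{1,\zeta^{-1}}\neq0$. The latter is equivalent to
$C_{\zeta,1}\neq0$.
\end{proof}

We fix such a map $\pi$.

\section{Hierarchies of Lax equations}\label{sec:5}

Let $H=E_{\zeta,\zeta}-E_{1,1}$. By Lemma \ref{lem:y},
\begin{equation}\label{eq:trace}
\tr\big(\Phi_\omega(z^N)E_{\nu,\eta}\big)
=\frac{w(\eta z)}{w(\nu z)}\,\frac{y_{\nu,\eta}(\omega)}{N(\eta z)^{N-1}}\,,
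\end{equation}
and, for $p\in\mc I$,
\begin{equation}\label{eq:T}
Nz^N\tr\big(\Phi_{dp}(z^N)H\big)=T_p:=\sum_{j\geq1}(1-\zeta^{-j})X_j(p)z^{-j}\in\hK\,.
\end{equation}
Thus $T_p=0$ for all $p\in\mc I$ if and only if $z^j\in\mc P$ whenever $\zeta^j\neq1$.

\subsection{Case (I)}

\begin{proposition}\label{prop:I}
In case (I), $z^j\in\mc P$ for all $j$ with $\zeta^j\neq1$.
\end{proposition}
\begin{proof}
The claim and the conclusion of Lemma \ref{lem:nonzero} are symmetric in $\zeta$ and
$\zeta^{-1}$. So we may assume that $y_{\zeta,1}(\mc N)=0$. Take $\mb F_0=\mb F(z^N)$ and
$$
\mc S=\{R\in\mc E(z^N)\mid\tr(\Phi_\omega(z^N)R)=0\text{ for all }\omega\in\mc N\}\,.
$$
Since $\nabla\Phi_\omega=\Phi_{\partial\omega}$, this is a differential submodule. By
Lemma \ref{lem:char}(a) it is stable under $\ad C(z^N)$. The same holds for
$\hS=\hK\mc S$, which is the space of solutions of the same linear equations over $\hK$.
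By Section \ref{sec:2.3}, $\hS$ is graded by weight. Hence it is stable under the
adjoint action of each weight component of $C(z^N)$. By \eqref{eq:trace}, it contains
$E_{\zeta\eta,\eta}$ for all $\eta\in\mu_N$.

If $C_{1,\zeta}\neq0$, then $H\in\hS$, because the component of weight $0$ of
$[E_{\zeta,1},C(z^N)]$ is $C_{1,\zeta}H$.

If $C_{1,\zeta}=0$, then $C_{\zeta\eta,\eta}\neq0$ for all $\eta$, while
$C_{-\eta,-\zeta\eta}=0$ if $N$ is even. So the component of $C(z^N)$ of weight
$(\zeta-1)\eta$ is a non-zero multiple of $E_{\zeta\eta,\eta}$. Hence $\hS$ contains the
Lie algebra generated by the $E_{\zeta^{i+1},\zeta^i}$. This is $\mathfrak{sl}_n$, where
$n$ is the order of $\zeta$, and it contains $H$.

In both cases \eqref{eq:T} gives $T_p=0$ for all $p\in\mc I$.
\end{proof}

\subsection{Case (II)}\label{sec:5.2}

Let $\lambda=z^N$, $\tilde\lambda=\sigma^N$ and $\mb F_0=\mb F(\lambda,\tilde\lambda)$. We now
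let $\mc S$ be the space of all $(R,\tilde R)\in\mc E(\lambda)\oplus\mc E(\tilde\lambda)$
such that
$$
\tr(\Phi_\omega(\lambda)R)+\tr(\Phi_\omega(\tilde\lambda)\tilde R)=0
\quad\text{for all }\omega\in\mc N\,.
$$
It is stable under all $\nabla_f$, $f\in\mc P$, by Lemma \ref{lem:y}(b). Hence it is
stable under the adjoint action of $\mathbf C=(C(\lambda),C(\tilde\lambda))$. By
\eqref{eq:graph} and \eqref{eq:trace}, $\hS=\hK\mc S$ contains an element
$$
\mathbf E=(E_{\zeta,1},\,g_1E_{1,\zeta}^\sigma)\,,\qquad g_1\in\hK^\times\,.
$$
In the second summand, $E_{\nu,\eta}^\sigma$ has weight $\eta-\nu$. So the component of
weight $0$ of $[\mathbf E,\mathbf C]$ is
\begin{equation}\label{eq:cartan}
\mathbf H=\big(C_{1,\zeta}H,\,-g_1C_{\zeta,1}^\sigma H^\sigma\big)\in\hS\,.
\end{equation}
It is non-zero by Lemma \ref{lem:nonzero}. Since $\zeta^2\neq1$ and $z^2\notin\mc P$,
some $T_p$ is non-zero. Therefore
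\begin{equation}\label{eq:notin}
(H,0)\notin\hS\,,\qquad(0,H^\sigma)\notin\hS\,,
\end{equation}
and both components of $\mathbf H$ are non-zero.

\begin{proposition}\label{prop:II}
In case (II), for every odd $j\geq1$ with $\zeta^j\neq1$ there is $f_j\in\mc P$ of degree
$j$ which contains no power $z^i$ with $\zeta^i=1$. If $\sigma=-z$, then $z^j\in\mc P$
for all these $j$.
\end{proposition}
\begin{proof}
By \eqref{eq:T} and \eqref{eq:cartan}, there is $\kappa\in\hK^\times$ such that
$T_p^\sigma=\kappa T_p$ for all $p\in\mc I$. Take $p$ with $T_p\neq0$. Since
$T_{p'}=T_p'$, we get $\kappa'=0$, so $\kappa\in\hF$. Applying $\sigma$ twice gives
$\kappa\kappa^\sigma=1$.

The series $\rho=-\kappa\frac{d\sigma}{dz}$ also satisfies $\rho\rho^\sigma=1$. Both
$h=1+\rho$ and $h=z+\rho\sigma$ solve the equation $\rho h^\sigma=h$, and at least one of them is
non-zero. Multiplying it by powers of $z\sigma$, we obtain solutions $h\in\hF$ of every
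degree of one parity. For each solution,
$$
(hT_p)^\sigma\,\frac{d\sigma}{dz}=-hT_p\,.
$$
The residue of a differential form is invariant under the change of variable $\sigma$.
So $\Res_z(hT_p)=0$. Write $zh=\sum_ih_iz^i$ and put
$f=\sum_i(1-\zeta^{-i})h_iz^i$. Then $\Res_z(hT_p)$ is the image of $X_f(p)$ in $\K$.
Hence $f\in\mc P$.

If the degrees of the series $zh$ were even, we would get an element of $\mc P$ of degree
$2$, contrary to Proposition \ref{prop:cases}. So they run through all odd integers, and
this gives the $f_j$.

If $\sigma=-z$, then \eqref{eq:odd} shows that $f_j$ contains no positive even power
of $z$. So its positive part is a combination of the $z^i$ with $i\leq j$ odd and
$\zeta^i\neq1$. The last claim follows by induction on $j$.
\end{proof}

\subsection{The involution of the spectral parameter}\label{sec:5.3}

\begin{proposition}\label{prop:sigma}
In case (II), suppose that $z^k\in\mc P$ for some odd $k\geq N-1$ with $\zeta^k\neq1$.
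Then $\sigma=-z$.
\end{proposition}
\begin{proof}
Suppose that $\sigma\neq-z$. Then
$\epsilon=\tilde\lambda-(-1)^N\lambda\in\mb F_0$ is non-zero. We shall show that
$\epsilon$ has a zero but can have no pole.

\emph{Step 1: estimates at $z=\infty$.} By \eqref{eq:odd}, $z^k+\sigma^k=O(z^{-1})$. So
$\sigma=-z-cz^{-k}+O(z^{-k-1})$ for some $c\in\mb F$. Then
$\sigma(\sigma(z))=z+2cz^{-k}+\dots$, whence $c=0$. Thus $\epsilon=O(z^{N-k-2})$ has
negative degree, and $\epsilon\notin\mb F$.

Let $J$ be the set of $j\geq k+2$ coprime to $2N$. For $j\in J$, the estimate on
$\sigma$ and \eqref{eq:odd} give $(\Delta f_j)(z)+(\Delta f_j)(-z)=O(z^{j-k-2})$.
The operator $\Delta$ multiplies each term of $f_j$ by a non-zero constant. Hence
\begin{equation}\label{eq:almost}
f_j(z)+f_j(-z)=O(z^{j-k-2})\,,\qquad j\in J\,.
\end{equation}

\emph{Step 2: a common subquotient.} Let $\mc S_1=\mc S\cap\mc E(\lambda)$,
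$\mc S_2=\mc S\cap\mc E(\tilde\lambda)$ and $\mc G=\mc S/(\mc S_1\oplus\mc S_2)$. As in
Goursat's lemma, the two projections identify $\mc G$ with a subquotient of
$\mc E(\lambda)$ and with a subquotient of $\mc E(\tilde\lambda)$. These identifications
respect all $\nabla_f$, $f\in\mc P$.

We claim that $C_{\mc G}\neq0$. Otherwise $[\mathbf E,\mathbf C]$ would lie in
$\hK\mc S_1\oplus\hK\mc S_2$, and so would its weight component $\mathbf H$. This
contradicts \eqref{eq:notin}.

\emph{Step 3: a pole of $\epsilon$.} There is an $\mb F$-embedding
$\mb F_0\to\mb F((s^{-1}))$ under which $\epsilon$ has positive degree in $s$. If
$\mb F_0$ has transcendence degree $1$, take the expansion at a pole of $\epsilon$ on the
corresponding curve. Otherwise send $\lambda$ to $s$ and $\tilde\lambda$ to
$\exp(s^{-1})$. Replacing $s$ by $s^N$, we may assume that $\lambda=z_1^N$ and
$\tilde\lambda=z_2^N$ with $z_1,z_2\in\mb F((s^{-1}))$. For the rest of the proof, scalars
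are extended to $\K((s^{-1}))$ and degrees refer to $s$.

At least one of $z_1,z_2$ has positive degree. This paragraph is symmetric in the
two, so suppose that $z_1$ does. Substituting $z_1$ for $z$ in \eqref{eq:eigen}, we see that
$\mc E(\lambda)$ is a direct sum of lines spanned by the $E_{\nu,\eta}(z_1)$, each stable
under all $\nabla_f$. So $\mc G$ is isomorphic to a direct sum of some of these lines.
By Step 2 and Lemma \ref{lem:char}(b), one of them has $\nu\neq\eta$. On this line
$\nabla$ raises the degree. If $z_2$ had degree at most $0$, then the sequence $\nabla^nR$
would have bounded degree for every $R\in\mc E(\tilde\lambda)$, and the same would hold in
every subquotient. Therefore $z_2$ has positive degree too, and our line is also
isomorphic to the line spanned by some $E_{\nu',\eta'}(z_2)$ with $\nu'\neq\eta'$.

Multiplying $z_1$ and $z_2$ by roots of unity, we may take the two lines to be spanned
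by $E_{\eta,1}(z_1)$ and $E_{\nu,1}(z_2)$, where $\eta,\nu\neq1$. Their eigenvalues in
\eqref{eq:eigen} differ by logarithmic derivatives, which are $O(1)$. Hence
\begin{equation}\label{eq:place}
f(\eta z_1)-f(z_1)=f(\nu z_2)-f(z_2)+O(1)\quad\text{for all }f\in\mc P\,.
\end{equation}

\emph{Step 4: the contradiction.} Taking $f=z$, we see that $(\eta-1)z_1$ and
$(\nu-1)z_2$ have the same leading term. Taking $f=f_j$, $j\in J$, we then get
$\gamma_j(\eta)=\gamma_j(\nu)\neq0$. So $\nu=\eta^{\pm1}$ by Lemma \ref{lem:beukers}. Let
$F_j(z)=f_j(\eta z)-f_j(z)$, a series of degree $j$ in $z$. If $a\neq b$ in $\mb F((s^{-1}))$
have the same leading term, of positive degree, then
\begin{equation}\label{eq:deg}
\deg\big(F_j(a)-F_j(b)\big)=(j-1)\deg a+\deg(a-b)\,.
\end{equation}

Suppose that $\nu=\eta$. Then $F_j(z_1)-F_j(z_2)=O(1)$ for all $j\in J$, and
\eqref{eq:deg} forces $z_1=z_2$. So $\tilde\lambda=\lambda$ in $\mb F_0$, that is,
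$\sigma^N=z^N$. This gives $\sigma=-z$, contrary to our assumption.

Suppose that $\nu=\eta^{-1}$, and let $z_3=\nu z_2$. Then $z_3$ and $-z_1$ have the same
leading term, and \eqref{eq:place} reads $F_j(z_1)+F_j(z_3)=O(1)$. By
\eqref{eq:almost}, we get $F_j(z_3)-F_j(-z_1)=O(z_1^{j-k-2})$. So $z_3=-z_1+O(z_1^{-k-1})$ by
\eqref{eq:deg}. Hence $\epsilon=z_3^N-(-z_1)^N=O(z_1^{N-k-2})$ has negative degree in $s$.
This contradicts the choice of the embedding.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)--(d)]
Choose $\zeta\in\Sigma$ with $\zeta^k\neq1$. Then \eqref{eq:hyp} holds.

Let $k$ be even. Then $\zeta^2\neq1$, and case (II) is excluded by Proposition
\ref{prop:cases}. By Proposition \ref{prop:I}, $z^2$ and $z^{2N+1}$ lie in $\mc P$. The
second of these shows that every $\eta\in\Sigma$ satisfies \eqref{eq:hyp}. The first
excludes case (II) for $\eta$. So $z^j\in\mc P$ whenever $\eta^j\neq1$ for some
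$\eta\in\Sigma$, that is, whenever $r\nmid j$. This proves (b).

Let $k\geq3$ be odd. By Propositions \ref{prop:I} and \ref{prop:II}, $\mc P$ contains a
series of degree $2N+1$. So these propositions apply to every $\eta\in\Sigma$, which
proves (d). If moreover $k\geq N-1$, then Propositions \ref{prop:I}--\ref{prop:sigma}
give $z^{2N+1}\in\mc P$. Applying them to every $\eta\in\Sigma$, with $2N+1$ in place of
$k$, we get (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) follows from Theorem \ref{thm:main}(b) and (c). In part (b) we have
$\mc Z_L=\mc A_L$ and $r\nmid k$. So $\mc Z_L$ contains all $j$ coprime to $2N$. The
corresponding equations are not of finite type, hence they are non-zero.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sharp}
Let $N\geq5$ be odd, let $M$ be the generic monic skewadjoint differential operator of
order $N$, and let $L=M+1$. For $k<N$ we have $B_k=(M^{\frac kN})_+$. So $\mc A_L$
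contains all odd $k\leq N-2$, and $N-2$ is coprime to $N$. On the other hand,
$$
B_{N+2}=(M^{\frac{N+2}N})_++\tfrac{N+2}N(M^{\frac2N})_+\,.
$$
The commutator of $M$ with the first summand is skewadjoint. Its commutator with the
second is selfadjoint, and it is non-zero by Theorem \ref{thm:main}(a). Hence
$N+2\notin\mc A_L$. So $N-1$ cannot be replaced by $N-2$ in Theorem \ref{thm:main}(c).
\end{example}

\begin{example}\label{ex:lift}
Let $L=\partial^3+u_1''\partial+\frac12(u_1'''+u_2')$. Its coefficients satisfy no
relations, so $\mc A_L=\mb Z_{\geq1}$, but $\K\neq\mc V$. The second Lax equation is
consistent, with
$$
\frac{\partial u_1}{\partial t_2}=u_2\,,\qquad
\frac{\partial u_2}{\partial t_2}=-\frac13u_1^{(4)}-\frac23(u_1'')^2\,.
$$
Let $k\geq4$, $3\nmid k$, and $h=\Res_\partial L^{\frac k3}$. Since $X_k(v_1)=3h'$,
consistency would give $h\in\partial\mc V+\mb F$. The variational derivatives of $h$ with
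respect to $u_1,u_2$ would then vanish. So those with respect to $v_0,v_1$ would be
constant, hence zero by homogeneity. But $h$ is a non-trivial conserved density of the
Gelfand--Dickey hierarchy \cite{Dic03}. Thus $\tilde{\mc Z}_L=\{1,2\}$.
\end{example}

\section{Sokolov's operator and its tau-functions}\label{sec:6}

\subsection{The KN hierarchy}

Let $F(\lambda)=\lambda^3+c_2\lambda^2+c_1\lambda+c_0$ be any monic cubic over $\mb F$.
After an affine change of the variable $u$, the operator of \cite{Sok84} and
\cite[Section 3.3]{DSKV22} becomes
\begin{equation}\label{eq:sok1}
L=M^2+W\,,\qquad M=\partial^2+V\,,\qquad W=-2u-c_2\,,
\end{equation}
where
\begin{equation}\label{eq:sok2}
V=-\frac{u'''}{2u'}+\frac{(u'')^2}{4(u')^2}-\frac{F(u)}{(u')^2}\,.
\end{equation}
Sokolov showed that its third Lax equation is consistent and is the KN equation
$$
4\frac{\partial u}{\partial t_3}=u'''-\frac32\frac{(u'')^2}{u'}+\frac{6F(u)}{u'}\,.
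$$

\begin{corollary}\label{cor:sok}
The operator \eqref{eq:sok1}--\eqref{eq:sok2} is a Lax operator, and
$\tilde{\mc Z}_L=2\mb Z_{\geq0}+1$. The right sides of its Lax equations are polynomials
in $1/u'$, $u$ and the derivatives of $u$.
\end{corollary}
\begin{proof}
The variable $u$ is a differential polynomial in the coefficients of $L$. Hence
$\K=\mc V$, and $X_j(u)$ is a differential polynomial in these coefficients for $j\in\mc A_L$. Since $r$ is
$2$ or $4$, Theorem \ref{thm:main}(a) and (c), with $k=3$, show that all odd equations are
consistent and non-zero. For even $j$ the operator $[B_j,L]$ is skewadjoint, while $X(L)$
is selfadjoint for every evolutionary vector field $X$. So an even equation is
consistent only if it is zero.
\end{proof}

We call the family of odd Lax equations of $L$ the \emph{KN hierarchy}.

\subsection{Tau-functions of KN type}

We identify $x$ with $t_1$. A KP tau-function is an invertible series
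$\tau\in\mb F[[t_1,t_2,\dots]]$ satisfying the bilinear identity. Let $G$ be the shift
$t_j\mapsto t_j-\frac1{jz^j}$, $j\geq1$, and let $\bar t=(t_1,-t_2,t_3,-t_4,\dots)$. We
recall the following from \cite{Dic03}. The operator $\mc L=S\partial S^{-1}$, where
$S(z)=G\tau/\tau$, solves the KP hierarchy. Every operator
$\partial+\sum_{i\geq1}a_i\partial^{-i}$ over $\mb F[[x]]$ is the initial value of a
unique solution. Every solution has a tau-function, unique up to a factor
$c\exp\sum_j\alpha_jt_j$ with $c,\alpha_j\in\mb F$. Finally, $\tau(\bar t)$ is a tau-function of
$-\mc L^*(\bar t)$. Write
$$
y(z)=\sqrt{F(z^4)}=z^6+\frac{c_2}2z^2+\sum_{j>0}y_jz^{-j}\,.
$$

\begin{theorem}\label{thm:tau}
Let $\varphi\in\mb F[[t_1,t_3,\dots]]$ be such that $\varphi'(0)\neq0$. Then $\varphi$
solves the KN hierarchy if and only if
\begin{equation}\label{eq:phi}
\varphi=-\frac12\Big(c_2+\frac{\partial^2\log\tau}{\partial t_2^2}\Big)
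\Big|_{t_2=t_4=\dots=0}
\end{equation}
for a KP tau-function $\tau$ which satisfies the linear constraints
\begin{equation}\label{eq:constraints}
\tau(\bar t)=\tau(t)\,,\qquad\frac{\partial\tau}{\partial t_4}=0\,,\qquad
\Big(\frac\partial{\partial t_6}+\frac{c_2}2\frac\partial{\partial t_2}
+\sum_{j>0}jy_jt_j\Big)\tau=0\,.
\end{equation}
In this case $\mc L^4|_{t_2=t_4=\dots=0}$ is Sokolov's operator evaluated at $u=\varphi$.
\end{theorem}

The first constraint is the one that selects solutions of CKP type, cf.\ \cite{KZ21}. For
the proof we need the description of selfadjoint commuting operators of rank $2$ and
genus $1$. It is due to Krichever and Novikov \cite{KN80}, and the identity
\eqref{eq:mir} below is the case of genus $1$ of Mironov's equation
\cite[Theorem 2]{Mir14}. We include a direct proof, which covers singular cubics as well.

\begin{lemma}\label{lem:comm}
Let $u$ and $V$ be elements of a differential domain over $\mb F$, with $u'$ invertible,
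and let $L$ be as in \eqref{eq:sok1}. Then $y(L^{\frac14})$ is a differential operator if
and only if \eqref{eq:sok2} holds.
\end{lemma}
\begin{proof}
Let $Z=\frac14(u'')^2-\frac12u'u'''-V(u')^2-F(u)$, so that \eqref{eq:sok2} means $Z=0$.
Let $P_0=M^3+\frac34(MW+WM)+\frac12W''$ and $K=W^{(4)}+4VW''+2V'W'$. From
$(\ad M)^2W=2(MW''+W''M)-K$ we get
$$
[P_0,L]=\big[M,\tfrac34W^2-\tfrac14K\big]\,.
$$
This has order at most $1$ for arbitrary $V$ and $W$. By \cite[Lemma 3.1]{DSKV22} and
homogeneity, $P_0=B_6$. Also $M=B_2$. Hence $P=P_0+\frac{c_2}2M$ equals
$y(L^{\frac14})_+$, and substituting $W=-2u-c_2$ gives $[P,L]=-[M,Z'/u']$.

Let $\lambda$ be an indeterminate, let $Q=\lambda-u$, and let $\equiv$ denote congruence
modulo the left ideal generated by $L-\lambda$. Put $R=QM-Q'\partial+\frac12Q''$. Using
$M^2\equiv\lambda-W$ we find $P\equiv R$, and
\begin{align*}
\partial\circ R&=Q\,\partial\circ M-\tfrac12Q''\partial+VQ'+\tfrac12Q'''\,,\\
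MR&\equiv Q'\partial\circ M-\tfrac12Q''M+Q(\lambda-W)+V'Q'+2VQ''+\tfrac12Q^{(4)}\,.
\end{align*}
Therefore
\begin{equation}\label{eq:mir}
\begin{split}
R^2&\equiv Q^2(\lambda-W)+Q\big(V'Q'+2VQ''+\tfrac12Q^{(4)}\big)\\
&\qquad-V(Q')^2-\tfrac12Q'Q'''+\tfrac14(Q'')^2\\
&=F(\lambda)+QZ'/u'+Z\,.
\end{split}
\end{equation}
If $P$ commutes with $L$, then $P^2\equiv RP\equiv R^2$.

Suppose that $Z=0$. Then $[P,L]=0$, so $P^2-F(L)\equiv0$. This operator does not contain
$\lambda$, hence it is zero, and $P=y(L^{\frac14})$. Conversely, if $P=y(L^{\frac14})$,
then $[P,L]=0$ and $P^2\equiv F(\lambda)$. So $Z=0$ by \eqref{eq:mir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
For $g=\sum_jg_jz^j\in\hF$ let
$J_g=\sum_{j>0}\big(g_j\frac\partial{\partial t_j}+jg_{-j}t_j\big)$. The last two
constraints in \eqref{eq:constraints} read $J_g\tau=0$ for $g=z^4$ and $g=y$. Let
$w=S(z)\exp\sum_jt_jz^j$ be the wave function of a KP tau-function $\tau$. Then
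$$
g(\mc L)_-w=\Big(\sum_{j<0}g_jz^j-\sum_{j>0}g_j\frac{\partial\log S(z)}{\partial t_j}\Big)w
=\Big((1-G)\frac{J_g\tau}\tau\Big)w\,.
$$
Only constants are fixed by $G$. So $g(\mc L)$ is a differential operator if and only if
$J_g\tau\in\mb F\tau$.

Suppose that $\tau$ satisfies \eqref{eq:constraints}, and set the even times to zero. Then
$\mc L$ is skewadjoint and $\mc L^4$ is a selfadjoint differential operator. So
$\mc L^4=M^2+W$, where $M=(\mc L^2)_+$ and $W$ is a function. The series
$\partial\log\tau/\partial t_2$ vanishes at zero even times. Therefore
$$
Mw=\frac{\partial w}{\partial t_2}
=\Big(z^2-\frac12\frac{\partial^2\log\tau}{\partial t_2^2}z^{-2}+O(z^{-3})\Big)w\,.
$$
On the other hand, $\mc L^2=M+\frac12W\partial^{-2}+\dots$. Hence
$W=\partial^2\log\tau/\partial t_2^2$, and \eqref{eq:phi} is equivalent to
$W=-2\varphi-c_2$. If it holds, then Lemma \ref{lem:comm} shows that $\mc L^4$ is Sokolov's
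operator at $u=\varphi$, because $y(\mc L)$ is a differential operator. The odd KP
equations then say that $\varphi$ solves the KN hierarchy.

Conversely, let $\varphi$ be a solution, and let $L(\varphi)$ be Sokolov's operator at
$u=\varphi$. Let $\mc L$ be the solution of the KP hierarchy with the same initial value
as $L(\varphi)^{\frac14}$. By uniqueness, $\mc L=L(\varphi)^{\frac14}$ at zero even times,
and $\mc L(t)=-\mc L^*(\bar t)$. So, for a tau-function $\tau$ of $\mc L$, the ratio
$\tau(\bar t)/\tau(t)$ is the exponential of a linear form in the even times. Multiplying
$\tau$ by its square root, we get $\tau(\bar t)=\tau(t)$.

For $g=z^4$ and $g=y$, the initial value of $g(\mc L)_-$ is zero, by Lemma \ref{lem:comm} in
the second case. Since $\frac\partial{\partial t_j}g(\mc L)_-=[(\mc L^j)_+,g(\mc L)_-]_-$
for all $j$, it is zero for all times. Thus $J_g\tau\in\mb F\tau$. Both series $g$ are
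even, so $J_g$ changes sign under $t\mapsto\bar t$, and $J_g\tau=0$. This proves
\eqref{eq:constraints}. Formula \eqref{eq:phi} now follows from the computation of $W$
above.
\end{proof}

\begin{remark}
Lemma \ref{lem:comm} gives an independent check of the consistency claim in Corollary
\ref{cor:sok}, since the odd flows preserve both $L=L^*$ and $y(L^{\frac14})_-=0$. That
argument uses the explicit commuting operator $P$, whereas Theorem \ref{thm:main} needs
no knowledge of the relations among the coefficients of $L$.
\end{remark}

\end{document}
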